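\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\sqsubset}
\newcommand{\cuteq}{\sqsubseteq}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Des}{\operatorname{D}_R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\down}{\operatorname{down}}

\begin{document}

\title[The biHecke monoid of an arbitrary Coxeter group]{The biHecke monoid of an arbitrary Coxeter group\\ and its finite-dimensional representations}
\author{Claude}
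\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite Coxeter group $W$, Hivert, Schilling and Thi\'ery showed that the monoid generated by the sorting and antisorting operators has $|W|$ simple modules, and computed their dimensions. We remove the finiteness assumption: for every finitely generated Coxeter group, we classify the finite-dimensional simple modules of this monoid and give their dimensions. The modules of the finite case survive exactly for a finite set of \emph{rigid} elements, defined by cone types. If $W$ is irreducible, infinite and not affine, the only other one is the trivial module, and all finite-dimensional representations factor through a single finite aperiodic quotient. If $W$ is affine, the simple modules form finitely many families, indexed by rigid elements of Levi subgroups and parametrized by tori.
\end{abstract}

\maketitle
\tableofcontents

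\section{Introduction}

In this paper we determine the finite-dimensional simple modules of the \emph{biHecke monoid} of any finitely generated Coxeter group $W$, together with their dimensions. The answer is governed by the \emph{cone types} of $W$, and it takes three different forms according as $W$ is finite, affine or indefinite.

For finite $W$, the subject starts with Norton's description of the representations of the $0$-Hecke algebra~\cite{Norton}. This algebra acts on $\K W$ in two ways, by sorting and by antisorting. Hivert and Thi\'ery studied the algebra generated by both actions~\cite{HT}, and with Schilling they related it to the affine Hecke algebra~\cite{HST09}. In~\cite{HST}, the same three authors turned to the monoid $M(W)$ generated by both actions. Their main result~\cite[Theorem~7.1]{HST} states that, in characteristic zero, $M(W)$ has one simple module $S_w$ and one indecomposable projective module for each $w\in W$. It realizes $S_w$ as a quotient of a \emph{translation module} $T_w$ and expresses its dimension through the \emph{cutting poset}.

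The definition of $M(W)$ makes sense for any Coxeter group, but to our knowledge its simple modules have only been studied when $W$ is finite. The proof in~\cite{HST} depends on the longest element of $W$, and on the Clifford--Munn--Ponizovski\u{\i} theory of finite monoids~\cite{GMS}. Neither is available in general, and the statement itself changes: the formulas for $T_w$ turn out to define a module for only finitely many $w$.

We replace the longest element by cone types, which are finite in number by the work of Brink and Howlett~\cite{BH}; see~\cite{PY} for their combinatorics. We replace the finiteness of the monoid by a compactness argument on orientations of the Cayley graph. In affine type, the orientations that arise are variants of the periodic orientation used for alcove walks~\cite{Ram}. The shape of our answer in that case is modelled on Abe's classification for pro-$p$ Iwahori--Hecke algebras~\cite{Abe} (see also~\cite{HN}), with the modules $S_w$ in the role of the supersingular modules. We do not use the results of these last three papers.

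The rest of this introduction sets up the notation and states the results.

\subsection{The biHecke monoid and its translation modules}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its length function. A product of elements of $W$ is \emph{reduced} if their lengths add up. We write $y<ys$ if $\ell(y)<\ell(ys)$, and similarly on the left. The interval $[1,w]$ is always taken in right weak order $\le_R$. We call $W$ \emph{indefinite} if it is irreducible, infinite and not affine.

For $s\in S$, let $y.\pi_s$ be the longer and $y.\opi_s$ the shorter of $y$ and $ys$. The \emph{biHecke monoid} $M=M(W)$ is the monoid of maps $W\to W$, acting on the right, generated by all the $\pi_s$ and $\opi_s$. Modules are right modules over $\K M$, where $\K$ is a field.

Following~\cite{HST}, let $T_w$ be the vector space with basis $[1,w]$, on which $\pi_s$ and $\opi_s$ act on $y$ as above if $ys\in[1,w]$, and annihilate $y$ otherwise. A subset $J\subseteq S$ is a \emph{block} of $w$ if $W_Jw=wW_K$ for some $K\subseteq S$. The shortest element $v$ of this coset is then a \emph{cutting point} of $w$, written $v\cuteq w$. Set
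\[
  D(w):=[1,w]\setminus\bigcup_{v\cut w}[1,v]
  \qquad\text{and}\qquad d(w):=|D(w)|\,.
\]

\begin{definition}
The (left) \emph{cone type} of $w\in W$ is $X_w:=\{x\in W\mid xw\text{ is reduced}\}$. Set $Y_w:=\{y\in W\mid X_w\subseteq X_y\}$; this set contains $[1,w]$. We call $w$ \emph{rigid} if $Y_w=[1,w]$.
\end{definition}

In a finite Coxeter group every element is rigid. Indeed $x=w_0w^{-1}$ lies in $X_w$, and $xy$ is reduced only if $y\le_R w$.

\subsection{Main results}
\label{ss.results}

Each of the families $(\pi_s)$ and $(\opi_s)$ satisfies the braid relations, so that $\pi_w$ and $\opi_w$ can be defined from any reduced word for $w$. The \emph{support} of a module $V$ is $Z(V):=\{w\in W\mid V\pi_w\neq0\}$.

\begin{theorem}
\label{theorem.rigid}
Let $W$ and $\K$ be arbitrary.
\begin{enumerate}[(i)]
\item The operators on $T_w$ define an $M$-module if and only if $w$ is rigid. There are finitely many rigid elements.
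\item Let $w$ be rigid. Then each $v\cuteq w$ is rigid, $T_v$ embeds in $T_w$, and $S_w:=T_w/\sum_{v\cut w}T_v$ is the unique simple quotient of $T_w$. Its dimension is $d(w)$.
\item The modules $S_w$ are pairwise non-isomorphic, and they are exactly the simple modules with finite support.
\end{enumerate}
\end{theorem}

For finite $W$ this is~\cite[Theorem~7.1]{HST}, for which we obtain a shorter proof. The next two theorems are our main results. They find all the remaining finite-dimensional simple modules when $W$ is infinite. The \emph{trivial} module is the line on which all of $M$ acts as the identity.

\begin{theorem}
\label{theorem.indefinite}
Let $W$ be indefinite, with $r$ rigid elements. There is a finite aperiodic quotient $\overline M$ of $M$ through which every finite-dimensional representation of $M$, over every field, factors. The finite-dimensional simple modules are the trivial module and the $S_w$ for $w$ rigid. In particular, the category of finite-dimensional modules has exactly $r+1$ simple objects and $r+1$ indecomposable projective objects.
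\end{theorem}

Now let $\Phi$ be a finite reduced crystallographic root system, possibly reducible, with simple roots $\Pi$, Weyl group $W_0$ and coroot lattice $Q$. Let $W=Q\rtimes W_0$ be its affine Weyl group, $A$ the fundamental alcove, and $\tau_\mu$ the translation by $\mu\in Q$. A subset $J\subseteq\Pi$ spans a root system $\Phi_J$, with coroot lattice $Q_J$ and affine Weyl group $L_J\subseteq W$. The \emph{$J$-walls} are the hyperplanes $\alpha=k$ with $\alpha\in\Phi_J$ and $k\in\mathbb Z$. They cut out a region $A_J\supseteq A$, and the reflections in the walls of $A_J$ form a set $R_J$ of Coxeter generators of $L_J$. For elements of $L_J$, length, intervals, rigidity and $d(w)$ always refer to $(L_J,R_J)$.

The coset $\tau_\mu L_J$ contains a unique element $\omega_\mu$ stabilizing $A_J$. Conjugation by $\omega_\mu$ defines an action of $Q$ on $L_J$ by diagram automorphisms. For $w\in L_J$, let $Q_w$ be its stabilizer, and let $J_w$ be the union of the connected components of $J$ on which $w$ is nontrivial. A \emph{parameter} is a triple $(J,w,\psi)$, where $w\in L_J$ is rigid and $\psi:Q_w/Q_J\to\K^\times$ is a character. The group $Q$ acts on parameters through their second entry. We set
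\[
  P(J,w,\psi):=J\cup\{\alpha\in\Pi\mid \alpha\perp J_w\text{ and }\psi(\alpha^\vee)=1\}\,;
\]
we check in Section~\ref{ss.standard} that $\alpha^\vee\in Q_w$ when $\alpha\perp J_w$.

\begin{theorem}
\label{theorem.affine}
Let $W$ be an affine Weyl group and let $\K$ be algebraically closed. The finite-dimensional simple modules $S(J,w,\psi)$ are indexed by the $Q$-orbits of parameters. With $P=P(J,w,\psi)$,
\[
  \dim S(J,w,\psi)=d(w)\cdot[Q:Q_w]\cdot
  \bigl|\{x\in W_0\mid \Des(x)\cap P=P\setminus J\}\bigr|\,,
\]
where the right descent set $\Des(x)$ is viewed as a subset of $\Pi$.
\end{theorem}

Since $M(W_1\times W_2)=M(W_1)\times M(W_2)$, the finite-dimensional simple modules of a product, over an algebraically closed field, are the outer tensor products of those of its factors. The three theorems therefore cover all finitely generated Coxeter groups. In particular, there are finitely many such modules if and only if $W$ has no affine component.

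\subsection{Outline}

Section~\ref{section.background} collects the facts on Coxeter groups that we need. In Section~\ref{section.combinatorics} we bound the image sets of elements of $M$ by cone types. Section~\ref{section.translation} develops translation modules and proves Theorem~\ref{theorem.rigid}. Theorems~\ref{theorem.indefinite} and~\ref{theorem.affine} are proved in Sections~\ref{section.indefinite} and~\ref{section.affine}, which are independent of each other. Section~\ref{section.examples} contains examples and open problems.

\section{Background}
\label{section.background}

We recall properties of reduced products in Section~\ref{ss.reduced}, of walls in Section~\ref{ss.walls}, and of cutting points in Section~\ref{ss.cutting}. General references are~\cite{AB,BB}.

\subsection{Reduced products}
\label{ss.reduced}

Take $x,y\in W$, $s\in S$ and $J\subseteq S$.
\begin{enumerate}
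\item[(R1)] If $xy$, $xs$ and $sy$ are reduced, so is $xsy$ \cite[Lemma~2.2.10]{BB}.
\item[(R2)] If $xy$ and $ys$ are reduced but $xys$ is not, then $xys=x'y$ with $\ell(x')=\ell(x)-1$ (the exchange property).
\item[(R3)] If $y$ is shortest in $W_Jy$, then either $ys$ is shortest in $W_Jys$, or $ys=ry$ for some $r\in J$ (Deodhar's lemma). The same holds with left and right exchanged.
\end{enumerate}

\subsection{Walls and half-spaces}
\label{ss.walls}

The Cayley graph of $W$ has edges $\{y,ys\}$, and $W$ acts on it from the left. The \emph{wall} of a reflection $t$ consists of the edges of the form $\{y,ty\}$. Removing it leaves two \emph{half-spaces}, which $t$ exchanges. If this wall separates $y$ from $y_0$, then $ty$ is closer to $y_0$ than $y$ is. A path is geodesic if and only if it crosses no wall twice. Hence $xy$ is reduced if and only if no wall separates $1$ from both $x^{-1}$ and $y$.

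A \emph{convex set} is a nonempty intersection of half-spaces, $W$ itself included. It contains every geodesic between two of its elements. The interval $[1,w]$ is the smallest convex set containing $1$ and $w$.

We use three deeper results.

\begin{theorem}\mbox{}
\label{theorem.cited}
\begin{enumerate}[(i)]
\item \textup{\cite[Theorem~2.8]{BH}} Only finitely many half-spaces are minimal among those containing $1$.
\item \textup{\cite{Qi}} If $W$ is indefinite, then a subgroup of finite index has trivial center and is not a direct product of two nontrivial subgroups.
\item \textup{\cite[Theorem~14]{CR}} If $W$ is indefinite and two half-spaces are disjoint and not complementary, then some half-space is disjoint from both.
\end{enumerate}
\end{theorem}

Every half-space containing $1$ contains a minimal one, because only finitely many walls separate two given elements.

\subsection{Blocks and cutting points}
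\label{ss.cutting}

The next lemma is essentially contained in~\cite[Section~3]{HST} for finite $W$. We include a proof to make sure that finiteness plays no role.

\begin{lemma}\mbox{}
\label{lemma.cutting}
\begin{enumerate}[(i)]
\item Let $J$ be a block of $w$ with cutting point $v$, and write $w=bv$. Then multiplication is a bijection $[1,b]\times[1,v]\to[1,w]$, and $[1,v]$ consists of the elements of $[1,w]$ with no left descent in $J$.
\item If $v$ is shortest in $wW_K$ and the product $(wv^{-1})v$ is reduced, then $v\cuteq w$.
\item The sets $D(v)$, for $v\cuteq w$, are pairwise disjoint subsets of $[1,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Comparing elements of length $\ell(v)+1$ in $W_Jv=vW_K$ gives $Jv=vK$. Write each element of $W$ as $ay$, with $a\in W_J$ and $y$ shortest in $W_Jy$. By (R3), each letter of a reduced word for $w$ extends one of $a,y$ on the right and leaves the other unchanged. Thus $ay\le_Rw$ implies $a\le_Rb$ and $y\le_Rv$. Conversely, if $b=aa'$ is reduced, then so is $w=av(v^{-1}a'v)$. Hence $ay\le_Rav\le_Rw$ for $y\le_Rv$.

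(ii) Write $w=r_k\cdots r_1v$ as a reduced product with $r_j\in S$. By (R3), as $j$ increases, the shortest element of $r_j\cdots r_1vW_K$ either stays the same or gets longer. It starts and ends at $v$, so it is constant, and $r_jv\in vK$ for all $j$. Then $\{r_1,\dots,r_k\}$ is a block of $w$ with cutting point $v$.

(iii) Let $v,v'$ come from blocks $J,J'$, and take $y\in D(v)\cap D(v')$. The group $w^{-1}W_{J\cup J'}w$ is generated by two standard parabolic subgroups, so $J\cup J'$ is a block of $w$. Let $v''$ be its cutting point. Since $v$ and $v'$ lie in $W_{J\cup J'}w$, we have $v''\cuteq v$ and $v''\cuteq v'$. By (i), $y\in[1,v'']$. Hence $v=v''=v'$.
\end{proof}

\section{Combinatorics of $M(W)$}
\label{section.combinatorics}

In this section we study rigid elements (Section~\ref{ss.rigid}) and attach an idempotent of $M$ to each element of $W$ (Section~\ref{ss.images}). We then move the base point of the action of $M$ to infinity (Section~\ref{ss.orientations}).

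\subsection{Cone types and rigid elements}
\label{ss.rigid}

By Section~\ref{ss.walls}, $Y_w$ is the intersection of the half-spaces which contain $1$ but not all of $X_w^{-1}$. It is enough to take the minimal ones, so that \emph{$Y_w$ is an intersection of finitely many half-spaces}. Likewise, $X_w$ depends only on which minimal half-spaces contain $w$, so there are finitely many cone types. A rigid element is determined by its cone type. Hence \emph{there are finitely many rigid elements}.

\begin{lemma}
\label{lemma.longest}
Take $w\in Y_u$, $y\in[1,w]$ and $s\in S$ with $ys\notin[1,w]$, and set $t=ysy^{-1}$. Then $\ell(tw)=\ell(w)+1$, and $ys\in Y_u$ implies $tw\in Y_u$.

Consequently, if $Y_u$ is finite and $w$ has maximal length in it, then $w$ is rigid and $Y_u=[1,w]$.
\end{lemma}

\begin{proof}
Write $w=yz$. The assumption means that $y<ys$ and $z<sz$, so $tw=ysz$ is reduced by (R1). If $ys\in Y_u$ and $x\in X_u$, then (R1) applied to $xy$ and $z$ shows that $xysz$ is reduced. For the last statement, note that $[1,w]\subseteq Y_w\subseteq Y_u$, that $Y_u$ is connected, and that by maximality no edge of $Y_u$ leaves $[1,w]$.
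\end{proof}

\subsection{Image sets and idempotents}
\label{ss.images}

For a reduced product $yz$, set $C(y,z):=X_{yz}\,y$.

\begin{lemma}
\label{lemma.states}
Let $yz$ be reduced and $y<ys$.
\begin{enumerate}[(i)]
\item If $sz<z$, then $\pi_s$ and $\opi_s$ induce inverse bijections between $C(y,z)$ and $C(ys,sz)$, given by right multiplication by $s$. Moreover, $\opi_s$ is the identity on the first set and $\pi_s$ is the identity on the second.
\item If $z<sz$, then $C(y,z).\opi_s\subseteq C(y,sz)$ and $C(y,z).\pi_s\subseteq C(ys,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x\in X_{yz}$. In case (i) we have $xy<xys$, and all the claims follow. In case (ii), $ysz$ is reduced by (R1). If $xy<xys$, then $xy.\opi_s=xy$, and $x\in X_{ysz}$ by (R1). Otherwise $xy.\opi_s=xys=x'y$ with $\ell(x')=\ell(x)-1$ by (R2), and $x'ysz=xyz$ shows that $x'\in X_{ysz}$. The statement for $\pi_s=\opi_s\pi_s$ now follows from (i).
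\end{proof}

Read a word $f$ in the generators from left to right, starting from $C(1,1)=W$. Lemma~\ref{lemma.states} assigns to it a \emph{state} $(y,z)$ such that $1.f=y$ and $W.f\subseteq C(y,z)$. We call a letter a \emph{fold} if case (ii) applies to it. A fold increases $\ell(yz)$ by one. The other letters preserve $yz$ and act on $C(y,z)$ by a right multiplication.

In particular $W.\pi_w\subseteq X_ww$. For $y\in Y_w$, the map $\pi_y$ acts on $X_w$ as right multiplication by $y$, and $\opi_{y^{-1}}$ undoes this. Therefore
\[
  \eps_w:=\pi_w\opi_{w^{-1}}
\]
is an idempotent with image set $X_w$. Furthermore, for $y\in Y_w$ and $f\in M$,
\begin{equation}
\label{eq.factor}
  \eps_w\eps_y=\eps_w\,,\qquad\text{and}\qquad
  f=f\,\opi_{y^{-1}}\eps_w\pi_y\quad\text{if }W.f\subseteq X_wy\,.
\end{equation}
It follows that $w\in Z(V)$ if and only if $V\eps_w\ne0$, and that in this case $Y_w\subseteq Z(V)$.

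\subsection{Orientations}
\label{ss.orientations}

For $b\in W$, let $o_b$ be the orientation of the Cayley graph in which all edges point away from $b$. Let $\Or$ be the set of orientations which agree with some $o_b$ on each finite subgraph. This is a compact metrizable space for pointwise convergence, and $W$ acts on it.

Each $o\in\Or$ inherits the following properties from the $o_b$. Directed paths are geodesics. All edges of a wall have their tails in the same half-space, the \emph{tail side} of the wall. Any two tail sides intersect.

Let $y\cdot_o\pi_s$ be the head and $y\cdot_o\opi_s$ the tail of the edge $\{y,ys\}$. This defines an action of $M$ on $W$. Indeed, for $o=o_b$ it is the action $y\cdot_of=b((b^{-1}y).f)$, and checking a given relation at a given $y$ involves only finitely many edges.

\section{Translation modules}
\label{section.translation}

We extend translation modules to oriented convex sets in Section~\ref{ss.convex}, and explain in Section~\ref{ss.families} how to map them to a given module. Theorem~\ref{theorem.rigid} is proved in Section~\ref{ss.finite_support}.

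\subsection{Modules on convex sets}
\label{ss.convex}

For a convex set $Y$ and $o\in\Or$, let $T(Y,o)$ be the vector space with basis $Y$ and operators
\begin{equation}
\label{eq.action}
  y\pi_s=y\cdot_o\pi_s,\quad y\opi_s=y\cdot_o\opi_s\quad\text{if }ys\in Y;
  \qquad y\pi_s=y\opi_s=0\quad\text{otherwise.}
\end{equation}
When these operators define an action of $M$, we speak of a \emph{translation module}. Since $Y$ is connected, such a module is generated by any basis element. Note that $T_w=T([1,w],o_1)$.

An \emph{occurrence} of $v\in W$ in $(Y,o)$ is an element $a\in Y$ such that $av\in Y$ and the geodesics from $a$ to $av$ are directed.

\begin{lemma}
\label{lemma.occurrence}
Let $T(Y,o)$ be a translation module and $v\in W$.
\begin{enumerate}[(i)]
\item The occurrences of $v$ form a basis of $T(Y,o)\eps_v$.
\item Let $a$ be an occurrence of $v$, and let $v<vs$. If $avs\in Y$ and the edge points from $av$ to $avs$, then $a\eps_{vs}=a$. Otherwise, either $a\eps_{vs}=0$, or $a\eps_{vs}$ is an occurrence $a'$ of $v$ with $a'v=avs$ and the edge points from $a'v$ to $av$.
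\end{enumerate}
\end{lemma}

\begin{proof}
For a given $a$, choose $b$ such that $o$ agrees with $o_b$ on a large ball around $a$.

(i) The idempotent $\eps_v$ sends basis elements to basis elements or to $0$, so its image is spanned by those that it fixes. Occurrences are fixed. Conversely, if $a$ is fixed, then $b^{-1}a\in X_v$, so the geodesics from $a$ to $av$ are directed. Also $av\in Y$, because $a\pi_v\neq0$.

(ii) We have $\eps_{vs}=\pi_v\opi_s\opi_{v^{-1}}$ and $a\pi_v=av$. Only the case where $avs\in Y$ and the edge points to $av$ needs an argument. There, (R2) applied to $b^{-1}a$ and $v$ gives $a'$ with $a'v=avs$ such that the geodesics from $a'$ to $a'v$ are directed. Hence $(avs)\opi_{v^{-1}}$ is $a'$ or $0$.
\end{proof}

\begin{proposition}
\label{proposition.module}
For every $w\in W$, $T(Y_w,o_1)$ is a module. The space $T_w$ is a module if and only if $w$ is rigid.
\end{proposition}

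\begin{proof}
The monoid $M$ acts by composition on the vector space spanned by all maps $X_w\to W$, and the non-injective maps span a submodule. We claim that, in the quotient, the maps $x\mapsto xy$ for $y\in Y_w$ satisfy~\eqref{eq.action}. This is clear if $ys\in Y_w$. If $ys\notin Y_w$, then $y<ys$, and there is a shortest $x\in X_w$ with $xys<xy$. Write $x=s'x'$ as a reduced product with $s'\in S$. Then $x'\in X_w$ and $x'y<x'ys$, so that $xy=x'ys$ by (R2). Thus $\pi_s$ and $\opi_s$ are not injective on $X_wy$, which proves the claim.

It remains to see that $w$ is rigid if $T_w$ is a module. The basis element $1$ is fixed by $\eps_w$. By~\eqref{eq.factor}, it is then fixed by $\eps_y$ for all $y\in Y_w$. So it is an occurrence of $y$, and $y\in[1,w]$.
\end{proof}

We will apply Lemma~\ref{lemma.occurrence} through two elementary observations.

\begin{lemma}\mbox{}
\label{lemma.linear}
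\begin{enumerate}[(i)]
\item Let $V$ be a module and $\eps\in M$ an idempotent such that $V\eps$ is a line generating $V$. Then $V$ has a unique simple quotient, and $\eps$ has rank one on it.
\item Let a set $G$ of operators act on a space with a finite ordered basis, each sending every basis element to itself, to an earlier one, or to $0$. If every basis element is fixed by some member of $G$, then some product of factors $1-g$, with $g\in G$, is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\eps$ annihilates every proper submodule, and hence their sum. In (ii), if $g$ fixes the $k$-th basis element, then $1-g$ maps the span of the first $k$ basis elements into that of the first $k-1$.
\end{proof}

\subsection{Morphisms from translation modules}
\label{ss.families}

A \emph{$(Y,o)$-family} in a module $V$ is a family of vectors $(\xi_y)_{y\in Y}$ such that $y\mapsto\xi_y$ commutes with the operators~\eqref{eq.action}. Along each edge of $Y$ it satisfies
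\begin{equation}
\label{eq.transport}
  \xi_{ys}=\xi_y(\pi_s+\opi_s-1)\,,
\end{equation}
whatever the orientation. It is thus determined by any one of its members.

\begin{lemma}
\label{lemma.family}
For $\xi\in V\eps_w$ and $y\in Y_w$, set $\xi_y:=\xi\pi_y$.
\begin{enumerate}[(i)]
\item Each map $\xi\mapsto\xi_y$ is injective, and the relations~\eqref{eq.action} for $o_1$ hold along every edge contained in $Y_w$.
\item If $y\in[1,w]$, $ys\notin[1,w]$ and $ysy^{-1}w\notin Z(V)$, then $\xi_y\pi_s=\xi_y\opi_s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\eps_w\pi_y$ is the map $x\mapsto(x.\eps_w)y$. For (ii), write $w=yz$. By Lemma~\ref{lemma.states}, the image set of $\eps_w\pi_y\opi_s$ lies in $X_{ysz}\,y$. So this element annihilates $V$ by~\eqref{eq.factor}. Finally $\pi_s=\opi_s\pi_s$.
\end{proof}

Now let $V$ be finite-dimensional and $1\in Y$. Let $U(Y,o)\subseteq V$ be the space of the vectors $\xi_1$ of all $(Y,o)$-families. Define $U_k(Y,o)$ in the same way, from families which are given for $\ell(y)\le k+1$ and satisfy~\eqref{eq.action} for $\ell(y)\le k$. This space depends only on the restriction of $(Y,o)$ to the ball of radius $k+1$. The spaces $U_k(Y,o)$ decrease, and by~\eqref{eq.transport} and convexity their intersection is $U(Y,o)$. Hence
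\begin{equation}
\label{eq.compact}
  U(Y,o)=U_k(Y,o)\qquad\text{for all large }k.
\end{equation}

\subsection{Simple modules with finite support}
\label{ss.finite_support}

Let $w$ be rigid. Its only occurrence in $[1,w]$ is $1$, so $T_w$ has a unique simple quotient by Lemma~\ref{lemma.linear}(i). We take this as the definition of $S_w$ for now. By Lemma~\ref{lemma.occurrence}, $w$ is the unique longest element of $Z(S_w)$.

\begin{lemma}
\label{lemma.embedding}
If $w$ is rigid and $v\cuteq w$, then $v$ is rigid, and
\[
  \theta:T_v\longrightarrow T_w,\qquad y\longmapsto\sum_{a\in[1,wv^{-1}]}(-1)^{\ell(a)}ay
\]
is an injective morphism.
\end{lemma}

\begin{proof}
Let $J$ be a block with cutting point $v$. By Lemma~\ref{lemma.cutting}(i), $\theta$ is well defined and injective. Take $y\in[1,v]$ and $s\in S$, and apply (R3). If $ys$ is shortest in $W_Jys$, then $ays\in[1,w]$ if and only if $ys\in[1,v]$, and $ay<ays$ if and only if $y<ys$. If $ys=ry$ with $r\in J$, then $\pi_s$ and $\opi_s$ annihilate $y$ in $T_v$. They also annihilate $\theta(y)$: the terms with $ar\notin[1,wv^{-1}]$ go to zero, and the others cancel in pairs. Thus $\theta$ commutes with the generators. Hence $T_v$ is a module, and $v$ is rigid by Proposition~\ref{proposition.module}.
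\end{proof}

\begin{lemma}
\label{lemma.multiplicity}
For $v$ and $w$ rigid, the multiplicity of $S_v$ in $T_w$ is at most one, and it is zero unless $v\cuteq w$.
\end{lemma}

\begin{proof}
Suppose that $S_v$ is a composition factor of $T_w$, and set $K=\{s\in S\mid v<vs\}$. The elements $\eps_{vs}$, for $s\in K$, annihilate $S_v$. By Lemma~\ref{lemma.occurrence}(ii), they send an occurrence $a$ of $v$ to $a$, to $0$ or to a shorter occurrence, and they preserve the coset $avW_K$. If $av\ne w$, then $av<avs\le_Rw$ for some $s\in K$, and $\eps_{vs}$ fixes $a$. By Lemma~\ref{lemma.linear}(ii), some product $p$ of factors $1-\eps_{vs}$ annihilates all occurrences with $av\neq w$. So $\eps_vp$ has rank at most one on $T_w$, while it has rank one on $S_v$. Hence the multiplicity is one, and $wv^{-1}$ is an occurrence of $v$. Moreover, $T_w\eps_vp$ lies in the span of the occurrences $a$ with $av\in wW_K$.

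Next, for $v<sv$, consider $\eta_s:=\opi_s\eps_{sv}\pi_s$, which also annihilates $S_v$. Let $a$ be an occurrence of $v$. If $as<a$, then $as$ is an occurrence of $sv$, and $a\eta_s=a$. If $a<as$, then $asv$ is reduced by (R1), and $a\eta_s$ is $0$ or the occurrence $as$. Any right descent $s$ of $a$ satisfies $v<sv$, so each $a\ne1$ is fixed by some $\eta_s$. Hence some product $q$ of factors $1-\eta_s$ annihilates all occurrences other than $1$.

Since $\eps_vpq$ is nonzero on $S_v$, it is nonzero on $T_w$. Therefore $a=1$ satisfies $av\in wW_K$. By the choice of $K$, $v$ is shortest in this coset, and $v\cuteq w$ by Lemma~\ref{lemma.cutting}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.rigid}]
Part (i) follows from Proposition~\ref{proposition.module} and Section~\ref{ss.rigid}.

For (iii), the modules $S_w$ are distinguished by their supports, which are finite. Conversely, let $V$ be simple with finite support, and let $w$ have maximal length in $Z(V)$. Since $Y_w\subseteq Z(V)$, $w$ is rigid by Lemma~\ref{lemma.longest}. Lemmas~\ref{lemma.longest} and~\ref{lemma.family} give a nonzero morphism $T_w\to V$, so $V\cong S_w$.

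For (ii), let $N=\sum_{v\cut w}T_v\subseteq T_w$, using Lemma~\ref{lemma.embedding}. This submodule is annihilated by $\eps_w$, and so is proper. Every $y\in[1,w]\setminus D(w)$ is the unique shortest term of a vector of $N$. Hence $\dim S_w\le\dim T_w/N\le d(w)$. All composition factors of $T_w$ have finite support. By (iii) and Lemmas~\ref{lemma.multiplicity} and~\ref{lemma.cutting}(iii),
\[
  \dim T_w\le\sum_{v\cuteq w}\dim S_v\le\sum_{v\cuteq w}d(v)\le|[1,w]|=\dim T_w\,.
\]
So $\dim S_w=d(w)$ and $S_w=T_w/N$.
\end{proof}

\section{Representation theory of $M(W)$ in indefinite type}
\label{section.indefinite}

In this section $W$ is indefinite. We prove two geometric lemmas in Section~\ref{ss.geometry}. In Section~\ref{ss.quotient} we use them to show that all but finitely many $\eps_w$ project onto the invariant vectors, which yields Theorem~\ref{theorem.indefinite}.

\subsection{Infinite convex sets}
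\label{ss.geometry}

\begin{lemma}
\label{lemma.balls}
If an intersection $Y$ of half-spaces $h_1,\dots,h_k$ is infinite, then it contains balls of arbitrarily large radius.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $k\geq1$.

Suppose first that $Y$ stays within bounded distance of each of the $k$ walls. Then the tuple $(y^{-1}h_i)_i$ takes finitely many values for $y\in Y$. Hence $Y\subseteq\Gamma F$, where $F$ is finite and $\Gamma$ is the common stabilizer of the $h_i$. The group $\Gamma$ is infinite, and it centralizes the group $W'\neq1$ generated by the reflections in the $k$ walls. An element outside $Y$ can be brought closer to a fixed element of $Y$ by one of these reflections, so $W=W'Y=W'\Gamma F$. Thus $W'\Gamma$ has finite index in $W$. By Theorem~\ref{theorem.cited}(ii), its central subgroup $W'\cap\Gamma$ is trivial. But then $W'\Gamma=W'\times\Gamma$, contradicting the same theorem.

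So there are $y_n\in Y$ whose distance to one of the walls tends to infinity. After passing to a subsequence, each $y_n^{-1}h_i$ either is constant or contains balls around $1$ of radius tending to infinity. Let $Y'$ be the intersection of the constant ones, of which there are fewer than $k$. On any given ball, $Y'$ agrees with $y_n^{-1}Y$ for large $n$. The latter set is infinite and connected, so it meets every sphere around $1$. Hence $Y'$ is infinite. By induction it contains arbitrarily large balls, and therefore so does $Y$.
\end{proof}

\begin{lemma}
\label{lemma.flip}
Let $h$ be a half-space and $G\subseteq W$ a subgroup of finite index. Then $gh\cap h=\emptyset$ for some $g\in G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma.balls}, there are elements $y$ arbitrarily far from $h$. By Theorem~\ref{theorem.cited}(i), if $y$ is far enough, then $W\setminus h$ is not minimal among the half-spaces containing $y$. So it strictly contains a half-space $h_1$. By Theorem~\ref{theorem.cited}(iii), there is a half-space $h_2$ disjoint from $h$ and $h_1$. The reflection $t_i$ in the wall of $h_i$ maps the complement of $h_i$ onto $h_i$. Hence $(t_1t_2)^nh\subseteq h_1$ for all $n\ge1$, and one of these powers lies in $G$.
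\end{proof}

\subsection{The finite quotient}
\label{ss.quotient}

Write $V^M$ for the space of vectors of $V$ fixed by all of $M$.

\begin{proposition}
\label{proposition.invariants}
If $V$ is finite-dimensional and $Y_w$ is infinite, then $V\eps_w=V^M$.
\end{proposition}

\begin{proof}
Since $V^M\subseteq V\eps_w$, it is enough to compare dimensions. Write $U(o)$ for $U(W,o)$, and similarly for $U_k$.

By Section~\ref{ss.rigid} and Lemma~\ref{lemma.balls}, $Y_w$ contains a ball of radius $k+1$ around some element $y_k$. By Lemma~\ref{lemma.family}(i), $\dim U_k(y_k^{-1}o_1)\ge\dim V\eps_w$. A limit point $o$ of these orientations satisfies $\dim U(o)\geq\dim V\eps_w$, by~\eqref{eq.compact}. Let $\mathcal C\subseteq\Or$ be the set where $\dim U(o)$ is maximal. It suffices to prove that $U(o)\subseteq V^M$ for $o\in\mathcal C$.

By~\eqref{eq.compact}, for any $o\in\Or$ we have $U(o')\subseteq U(o)$ for all $o'$ close to $o$. Hence $\mathcal C$ is closed and $U$ is locally constant on it. By compactness, $U$ takes finitely many values on $\mathcal C$.

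If $(\xi_y)_y$ is a family for $o$ and $g\in W$, then $(\xi_{gy})_y$ is a family for $g^{-1}o$. So $\xi_1\mapsto\xi_g$ is an isomorphism $U(o)\to U(g^{-1}o)$. By~\eqref{eq.transport}, it is induced by an operator on $V$ which does not depend on $o$. Thus $W$ preserves $\mathcal C$ and permutes the finitely many values of $U$ on it. Some subgroup $G$ of finite index fixes all of them.

Take $o\in\mathcal C$ and a family $(\xi_y)$ for $o$. For $g\in G$ we have $\xi_1\in U(go)$, so by~\eqref{eq.transport} the same vectors form a family for $go$. Consider an edge which $o$ directs from $y$ to $ys$, and let $h$ be the tail side of its wall. Choose $g\in G$ as in Lemma~\ref{lemma.flip}. Since $gh$ is a tail side for $go$, $h$ is not one. So $go$ reverses our edge, and the two sets of relations give $\xi_y=\xi_y\opi_s=\xi_{ys}$. The family is therefore constant, which means that $\xi_1\in V^M$.
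\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.indefinite}]
Let $\overline M$ be the quotient of $M$ by the relations $\eps_wf=\eps_w$, for $f\in M$ and $Y_w$ infinite. By Proposition~\ref{proposition.invariants}, all finite-dimensional representations factor through $\overline M$.

Let $N$ be the maximal length of a rigid element. By Lemma~\ref{lemma.longest}, $Y_w$ is infinite whenever $\ell(w)>N$. Hence, by~\eqref{eq.factor}, a word $f$ with more than $N$ folds satisfies $fg=f$ in $\overline M$ for all $g$. So every element of $\overline M$ is represented by a word with at most $N+1$ folds. Appending letters that are not folds to a word $f$ with state $(y,z)$ gives one of the finitely many maps $x\mapsto(x.f)y^{-1}y'$, with $y'\in[1,yz]$. By induction on the number of folds, $\overline M$ is finite.

For aperiodicity, take a word $f$. If some power $f^k$ has more than $N$ folds, then $f^{k+1}=f^k$ in $\overline M$. Otherwise no new fold appears for large $k$, and the states $(y_k,z_k)$ of $f^k$ have a constant product $w$. As $y_{k+1}\in W.f^k\subseteq X_wy_k$, the element $y_{k+1}$ is equal to $y_k$ or longer. So $y_k$ is eventually constant. Then $f$ is the identity on $C(y_k,z_k)$, and again $f^{k+1}=f^k$.

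Finally, let $V$ be simple and finite-dimensional. If $Z(V)$ is finite, Theorem~\ref{theorem.rigid} applies. Otherwise $Z(V)$ contains an element of length greater than $N$, so $V^M\ne0$ and $V$ is trivial. The trivial module has support $W$, and so is none of the $S_w$. Finite-dimensional modules are the same for $M$ and for the finite-dimensional algebra $\K\overline M$, which has as many indecomposable projective modules as simple ones.
\end{proof}

\section{Representation theory of $M(W)$ in affine type}
\label{section.affine}

In this section $W=Q\rtimes W_0$ and $\K$ is algebraically closed. We construct a standard module for each parameter in Section~\ref{ss.standard}, and classify the simple modules in Section~\ref{ss.classification}. The dimension formula requires a count of composition factors, carried out in Sections~\ref{ss.rigid_factors} and~\ref{ss.dimensions}.

We keep the notation of Section~\ref{ss.results}. We identify $y\in W$ with the alcove $yA$, and walls with hyperplanes. We write $\bar y\in W_0$ for the linear part of $y$, and set $\sgn(y)=(-1)^{\ell(y)}=\det\bar y$.

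\subsection{Standard modules}
\label{ss.standard}

Take $J\subseteq\Pi$, and fix a dominant $\lambda_J\in Q$ on which exactly the roots of $\Phi_J$ vanish. Set
\[
  \Sigma_J:=\{y\in W\mid yA\subseteq A_J\},\qquad
  H_J:=\{y\in W\mid\bar y\lambda_J=\lambda_J\},\qquad
  \Omega_J:=H_J\cap\Sigma_J\,.
\]
Every element of $W$ is uniquely $uy$ with $u\in L_J$ and $y\in\Sigma_J$. The set $\Omega_J$ is the stabilizer of $A_J$ in $H_J$, and $H_J=L_J\rtimes\Omega_J$. The map $\mu\mapsto\omega_\mu$ identifies the free abelian group $Q/Q_J$ with $\Omega_J$. This group acts freely on $\Sigma_J$, and its orbits are the fibers of the surjection $\Sigma_J\to W_0\lambda_J$, $y\mapsto\bar y^{-1}\lambda_J$.

We write $\omega^J_\mu$ when $J$ varies. If $J=J_1\sqcup J_2$ with $J_1\perp J_2$, then $L_J=L_{J_1}\times L_{J_2}$ and
\begin{equation}
\label{eq.omega}
  \omega^J_\mu\in L_{J_2}\,\omega^{J_1}_\mu\,,
\end{equation}
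because both elements lie in $L_J\tau_\mu$ and stabilize $A_{J_1}$. Hence $Q_w$ can be computed with $J_w$ in place of $J$. In particular, it contains $\alpha^\vee$ whenever $\alpha\perp J_w$. Rigidity can be checked on each irreducible factor, and $1$ is always rigid. It follows that, for $J\subseteq J'\subseteq P(J,w,\psi)$, the triple $(J',w,\psi)$ is again a parameter, with the same $J_w$, $Q_w$, $d(w)$ and $P$.

Let $o_J\in\Or$ be the limit of the orientations $o_b$ for $b=\tau_{-n\lambda_J}$ and $n\to\infty$. It directs the $J$-walls away from $A_J$. For $\alpha\in\Phi^+\setminus\Phi_J$, it directs the walls $\alpha=k$ towards increasing $\alpha$. The orientation of these other walls is invariant under $H_J$, and $o_J$ is invariant under $\Omega_J$.

Let $N$ be an $M(L_J)$-module. For $y\in\Sigma_J$ and $s\in S$, either $ys\in\Sigma_J$, or $ys=ry$ with $r\in R_J$. Define $(\xi\otimes y)\pi_s\in N\otimes\K\Sigma_J$ to be $\xi\otimes(y\cdot_{o_J}\pi_s)$ in the first case and $\xi\pi_r\otimes y$ in the second, and likewise for $\opi_s$.

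\begin{lemma}
These operators make $N\otimes\K\Sigma_J$ into an $M$-module.
\end{lemma}

\begin{proof}
A word $f$ sends $\xi\otimes y$ to $\xi f_y\otimes y'$, where $f_y\in M(L_J)$ and $y'\in\Sigma_J$ depend only on $f$ and $y$. By the description of $o_J$, we have $(uy)\cdot_{o_J}f=(u.f_y)y'$ for all $u\in L_J$. So $f_y$ and $y'$ depend only on $y$ and on the element of $M$ represented by $f$.
\end{proof}

Let $(J,w,\psi)$ be a parameter. Consider the convex set $Y(J,w):=[1,w]\Sigma_J$, where the interval is taken in $L_J$. The map $u\otimes y\mapsto uy$ identifies $T_w\otimes\K\Sigma_J$ with $T(Y(J,w),o_J)$, which is thus a translation module. The group $\Gamma:=\{\omega_\mu\mid\mu\in Q_w\}$ acts on it by the automorphisms
\[
  \gamma(u\otimes y)=\gamma u\gamma^{-1}\otimes\gamma y\,,
\]
and this action passes to $S_w\otimes\K\Sigma_J$. We view $\psi$ as a character of $\Gamma$.

\begin{definition}
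The \emph{standard module} $\Delta(J,w,\psi)$ is the quotient of $T_w\otimes\K\Sigma_J$ by the relations $\gamma\xi=\sgn(\gamma)\psi(\gamma)\xi$, for $\gamma\in\Gamma$. The module $I(J,w,\psi)$ is the quotient of $S_w\otimes\K\Sigma_J$ by the same relations.
\end{definition}

As vector spaces, these are direct sums of copies $T_w\otimes y$ and $S_w\otimes y$ respectively, where $y$ runs through representatives of $\Gamma\backslash\Sigma_J$. In particular,
\begin{equation}
\label{eq.dimI}
  \dim I(J,w,\psi)=d(w)\cdot[Q:Q_w]\cdot|\{x\in W_0\mid\Des(x)\cap J=\emptyset\}|\,.
\end{equation}

\subsection{Classification of the simple modules}
\label{ss.classification}

\begin{lemma}
\label{lemma.long}
Let $w\in L_J$ be rigid and $Y=Y(J,w)$. Take $J'\subseteq\Pi$ and $v\in L_{J'}$, and set $\lambda=\lambda_{J'}$. For large $n$, the element $\tau_{n\lambda}v$ has no occurrence in $(Y,o_J)$ unless $J\subseteq J'$. If $J\subseteq J'$, its occurrences are the $a\in H_{J'}\cap Y$ such that $av\in Y$ and all $J'$-walls separating $a$ from $av$ are directed towards $av$.
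\end{lemma}

\begin{proof}
Since $\Gamma$ has finitely many orbits on $Y$, we may fix $a$. Suppose that it is an occurrence for infinitely many $n$. We have $a\tau_{n\lambda}v=\tau_{n\bar a\lambda}av$. The roots of $\Phi_J$ are bounded on $Y$, so they vanish on $\bar a\lambda$. The other positive roots are nonnegative on it, because of the orientation. So $\bar a\lambda$ is dominant, and hence equal to $\lambda$. This gives $a\in H_{J'}$ and $J\subseteq J'$.

Under these two conditions, no $J'$-wall separates $\tau_{n\lambda}av$ from $av$. For large $n$, all other walls separating $a$ from $\tau_{n\lambda}av$ are directed towards the latter. The description follows.
\end{proof}

\begin{proposition}
\label{proposition.top}
The module $\Delta(J,w,\psi)$ has a unique simple quotient $S(J,w,\psi)$. Two of these are isomorphic if and only if their parameters lie in the same $Q$-orbit.
\end{proposition}

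\begin{proof}
Apply Lemma~\ref{lemma.long} with $J'=J$, and write $a=u\omega$ with $u\in L_J$ and $\omega\in\Omega_J$. Then $a$ is an occurrence of $\tau_{n\lambda}v$ if and only if $u$ is an occurrence of $\omega v\omega^{-1}$ in the interval $[1,w]$ of $L_J$. This forces $\ell(v)\le\ell(w)$, with equality only if $u=1$ and $\omega v\omega^{-1}=w$.

For $v=w$, the set of occurrences is thus $\Gamma$. So, for large $n$, the image of $\eps:=\eps_{\tau_{n\lambda}w}$ on the standard module is the line spanned by the class of $1$. Now Lemma~\ref{lemma.linear}(i) applies.

Suppose that $S(J,w,\psi)\cong S(J',w',\psi')$. Then $\tau_{n\lambda_{J'}}w'$ occurs in $Y(J,w)$ for large $n$, and symmetrically. Hence $J=J'$, and $w$ and $w'$ are conjugate under $\Omega_J$. Left multiplication by $\omega\in\Omega_J$ induces an isomorphism $\Delta(J,w,\psi)\cong\Delta(J,\omega w\omega^{-1},\psi)$, so we may assume that $w=w'$.

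For $\gamma\in\Gamma$, take a path from $1$ to $\gamma$ in $Y(J,w)$. Let $f$ be the product of the generators along it, with $\pi_s$ for forward edges and $\opi_s$ for backward ones. Then $f\eps$ acts on the line $S(J,w,\psi)\eps$ by the scalar $\sgn(\gamma)\psi(\gamma)$. Hence $\psi=\psi'$.
\end{proof}

\begin{proposition}
\label{proposition.exhaustion}
Every finite-dimensional simple module $V$ is isomorphic to some $S(J,w,\psi)$.
\end{proposition}

\begin{proof}
Set $Z=Z(V)$; this is a lower set for $\le_R$. For $\lambda\in Q$, let $\Phi_\lambda$ be the set of roots vanishing on $\lambda$, and define $\lambda$-walls, $A_\lambda$, $L_\lambda$ and $\Sigma_\lambda$ as for $\Phi_J$. Among the $\lambda$ such that $\tau_{n\lambda}\in Z$ for all $n\geq0$, which include $0$, choose one with $\Phi_\lambda$ minimal.

For $u\in L_\lambda$, the sequence $\tau_{n\lambda}u$ is eventually increasing for $\le_R$. So it lies eventually inside $Z$ or eventually outside. Let $Z_\lambda$ be the set of those $u$ for which it lies eventually inside. It contains $1$.

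\emph{The set $Z_\lambda$ is finite.} Otherwise, fix a point $p\in A$, and take distinct $u_k\in Z_\lambda$ such that the direction of $u_kp-p$ converges to that of a vector $\nu\ne0$. This vector lies in the span of the coroots of $\Phi_\lambda$, so some root of $\Phi_\lambda$ is nonzero on it. Choose $\lambda'\in Q$ on which every root has the same sign as on $\lambda+\delta\nu$, for small $\delta>0$. Then $\Phi_{\lambda'}\subsetneq\Phi_\lambda$. If $n_k$ grows fast enough, the elements $z_k=\tau_{n_k\lambda}u_k$ lie in $Z$, and $\alpha(z_kp)\to+\infty$ for every root $\alpha$ with $\alpha(\lambda')>0$. Hence, for each $n$, we have $\tau_{n\lambda'}\le_Rz_k$ for large $k$. This contradicts the choice of $\lambda$.

\emph{An element $w$ of maximal length in $Z_\lambda$ is rigid in $L_\lambda$.} Take $w'\in L_\lambda$ whose cone type in $L_\lambda$ contains that of $w$. For $n$ large in terms of $w$, an element $x\in W$ lies in $X_{\tau_{n\lambda}w}$ if and only if two conditions hold:
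\begin{itemize}
\item no $\lambda$-wall separates $1$ from both $x^{-1}$ and $w$;
\item no wall $\alpha=k$ with $\alpha(\lambda)>0$ and $k>\alpha(p)$ separates $1$ from $x^{-1}$.
\end{itemize}
The same holds for $w'$. The first condition for $w$ implies the first condition for $w'$, and the second is the same for both. Thus $\tau_{n\lambda}w'\in Y_{\tau_{n\lambda}w}\subseteq Z$ for large $n$, and $w'\in Z_\lambda$. Now apply Lemma~\ref{lemma.longest} in $L_\lambda$.

\emph{Construction of a morphism.} Let $Y=[1,w]\Sigma_\lambda$, and let $o$ be the limit of the orientations $\tau_{-n\lambda}o_1$. An edge leaving $Y$ crosses the wall of one of finitely many reflections $t\in L_\lambda$. By Lemma~\ref{lemma.longest}, $tw$ is longer than $w$ in $L_\lambda$. So $t\tau_{2n\lambda}w=\tau_{2n\lambda}tw\notin Z$ for large $n$. Also, on any given ball, $Y$ agrees for large $n$ with $\tau_{-n\lambda}[1,\tau_{2n\lambda}w]$, where this last interval is taken in $W$. Applying Lemma~\ref{lemma.family} to $\tau_{2n\lambda}w\in Z$ and translating by $\tau_{-n\lambda}$, we get $U_k(Y,o)\ne0$ for all $k$. By~\eqref{eq.compact}, there is a nonzero $(Y,o)$-family in $V$.

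Choose $g\in W$ such that $\bar g\lambda$ is dominant, with $\Phi_{\bar g\lambda}=\Phi_J$, and such that $gA_\lambda=A_J$. Then $w_1=gwg^{-1}$ is rigid in $L_J$, and $g$ maps $(Y,o)$ to $(Y(J,w_1),o_J)$. So the space of morphisms $T(Y(J,w_1),o_J)\to V$ is nonzero. It is finite-dimensional, and hence contains a common eigenvector of the abelian group $\Gamma$. This eigenvector factors through a standard module.
\end{proof}

\subsection{Composition factors with finite support}
\label{ss.rigid_factors}

We need a second model for $\Delta(J,w,\psi)$. Let $Y=Y(J,w)$, and consider the functions $\varphi:Y\to\K$ with $\varphi(\gamma y)=\psi(\gamma)^{-1}\varphi(y)$ for $\gamma\in\Gamma$. The map
\[
  \varphi\longmapsto\sum_{y\in\Gamma\backslash Y}\sgn(y)\varphi(y)\,y
\]
identifies this space of functions with $\Delta(J,w,\psi)$. Let $\up_s(y)$ and $\down_s(y)$ be the head and the tail of $\{y,ys\}$ if $ys\in Y$, and let both be $y$ otherwise. These maps commute with $\Gamma$. On an edge directed from $y$ to $ys$, the operator $1-\opi_s$ sends $y$ to $0$ and $ys$ to $ys-y$, and $1-\pi_s$ behaves symmetrically. This gives
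\begin{equation}
\label{eq.pullback}
  \varphi(1-\opi_s)=\varphi\circ\up_s\,,\qquad\varphi(1-\pi_s)=\varphi\circ\down_s\,.
\end{equation}
All generators annihilate the one-dimensional module $S_1$. So, for any composite $g$ of maps $\up_s$ and $\down_s$, the operator $\varphi\mapsto\varphi\circ g$ is induced by an element of $\K M$ which acts as the identity on $S_1$.

\begin{proposition}
\label{proposition.rigid_factors}
The module $I(J,w,\psi)$ has exactly one composition factor with finite support if $P(J,w,\psi)=\Pi$, and none otherwise.
\end{proposition}

\begin{proof}
The module is the outer tensor product of its analogues for the components of $\Phi$, so we may assume that $\Phi$ is irreducible. If $J=\Pi$, it is $S_w$. Let $J\neq\Pi$. Since the Dynkin diagram is connected, $P(J,w,\psi)=\Pi$ now means that $w=1$ and $\psi=1$. Write $\Delta$ and $I$ for the two modules, and $\lambda=\lambda_J\ne0$.

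\emph{The module $S_v$, for $v\ne1$ rigid in $W$, is not a composition factor of $\Delta$.} The set $K=\{s\in S\mid v<vs\}$ is a proper subset of $S$, so $W_K$ is finite. The torsion-free group $\Gamma$ therefore acts freely on $W/W_K$. Choose one coset in each orbit. The occurrences $a$ of $v$ with $av$ in a chosen coset form a basis of $\Delta\eps_v$. Since $o_J$ has no directed cycle, Lemma~\ref{lemma.occurrence}(ii) shows that the $\eps_{vs}$, for $s\in K$, are triangular in a suitable order of this basis.

A geodesic from $av$ to $\tau_\lambda av$ is directed and lies in $Y$. If its first step is $avs$, then $s\in K$ because directed paths are geodesics, and $\eps_{vs}$ fixes $a$. By Lemma~\ref{lemma.linear}(ii), some product $q$ of factors $1-\eps_{vs}$ satisfies $\Delta\eps_vq=0$. But $S_v\eps_vq\neq0$.

\emph{If $w\neq1$, then $S_1$ is not a composition factor of $I$.} The set $w\Sigma_J$ is stable under $\Gamma$ and under all $\up_s$. Each element of $Y$ is sent into it by some composite of these maps: follow a geodesic to $w\tau_{n\lambda}$, which is directed for large $n$. As $\Gamma\backslash Y$ is finite, a single composite $g$ sends all of $Y$ into $w\Sigma_J$.

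For $u\in[1,w]$ and $y\in\Sigma_J$, the $\Sigma_J$-component of $\up_s(uy)$ depends only on $y$. Hence $g(uy)$ is independent of $u$. So $\varphi\circ g$ always lies in the image of $\zeta\otimes\K\Sigma_J$, where $\zeta=\sum_{u\in[1,w]}\sgn(u)u$. By Lemma~\ref{lemma.embedding}, $\zeta$ spans a proper submodule of $T_w$, and thus vanishes in $S_w$. We have found an element of $\K M$ which annihilates $I$ and is the identity on $S_1$.

\emph{If $w=1$, then $S_1$ occurs in $I=\Delta$ once for $\psi=1$, and does not occur otherwise.} Here $Y=\Sigma_J$ and $\Gamma=\Omega_J$. Set $\nu(y)=\bar y^{-1}\lambda$. Let $s$ be the reflection of a simple root $\alpha\in\Pi$. The edge from $y$ to $ys$ goes towards decreasing $\bar y\alpha$. So $\up_s$ replaces $\nu(y)$ by $s\nu(y)$ if $\alpha(\nu(y))<0$, and fixes $y$ otherwise. Hence some composite of these maps makes every $\nu(y)$ dominant, that is, sends $Y$ into $\Gamma$.

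Given $\gamma\in\Gamma$, we compose further along a path in $Y$ to get a composite $g$ with $g(Y)\subseteq\Gamma$ and $g(1)=\gamma$. The operator $\varphi\mapsto\varphi\circ g$ has rank one, and its nonzero eigenvalue is $\psi(\gamma)^{-1}$. So $S_1$ occurs at most once, and only if $\psi=1$. If $\psi=1$, the constant functions form a copy of $S_1$.
\end{proof}

\subsection{Dimensions of the simple modules}
\label{ss.dimensions}

We now apply Proposition~\ref{proposition.rigid_factors} to the groups $L_{J'}$. Fix $J'\subseteq\Pi$. For a finite-dimensional module $V$, the spaces $V\eps_{\tau_{n\lambda_{J'}}}$ decrease by~\eqref{eq.factor}. Let $V_{J'}$ be their eventual value. The functor $V\mapsto V_{J'}$ is exact.

For $r\in R_{J'}$, choose $c\in\Sigma_{J'}$ and $s\in S$ with $rc=cs$, and a path from $1$ to $c$ in $\Sigma_{J'}$. Let $f$ and $f'$ be the products of generators along this path and along its reverse, for the orientation $o_{J'}$, as in the proof of Proposition~\ref{proposition.top}. Set $p_r:=f\pi_sf'$ and $\overline p_r:=f\opi_sf'$.

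\begin{lemma}
\label{lemma.levi}
Let $I=I(J,w,\psi)$. If $J\not\subseteq J'$, then $I_{J'}=0$. If $J\subseteq J'$, then the operators $p_r$ and $\overline p_r$ make $I_{J'}$ into an $M(L_{J'})$-module, and
\[
  I_{J'}\cong\bigoplus_{\mu\in Q/(Q_w+Q_{J'})}
  I^{J'}\bigl(J,\ \omega_\mu^{-1}w\omega_\mu,\ \psi|_{Q_w\cap Q_{J'}}\bigr)\,,
\]
where $I^{J'}$ denotes the construction $I$ for the affine Weyl group $L_{J'}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma.long} with $v=1$. It gives the first claim. For $J\subseteq J'$, it shows that $\Delta(J,w,\psi)_{J'}$ is spanned by $H_{J'}\cap Y$, where $Y=Y(J,w)$. Hence $I_{J'}$ is the sum of the spaces $S_w\otimes y$ for $y\in\Gamma\backslash(H_{J'}\cap\Sigma_J)$.

Take $a\in H_{J'}$. The translate by $a$ of the path from $1$ to $c$ crosses no $J'$-wall, and $o_J$ directs its edges as $o_{J'}$ directs those of the original path. So $a\in Y$ if and only if $ac\in Y$, and in that case $af=ac$ and $(ac)f'=a$. Also $acs=arc$. Consequently, for $a\in H_{J'}\cap Y$, both $p_r$ and $\overline p_r$ annihilate $a$ if $ar\notin Y$. Otherwise, they send $a$ to whichever of $a,ar$ lies on the head side, respectively the tail side, of the wall of $ara^{-1}$.

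On $L_{J'}\cap Y$, this is the translation module of $L_{J'}$ attached to $(J,w)$. The cosets of $L_{J'}$ in $H_{J'}$ are the $\omega_\mu L_{J'}$, with $\omega_\mu\in\Omega_J$ and $\mu\in Q/Q_{J'}$. Left multiplication by $\omega_\mu^{-1}$ preserves $o_J$ and maps $\omega_\mu L_{J'}\cap Y$ onto $L_{J'}\cap Y(J,\omega_\mu^{-1}w\omega_\mu)$. Finally, the orbits of $\Gamma$ on these cosets are indexed by $Q/(Q_w+Q_{J'})$, and each stabilizer is $(Q_w\cap Q_{J'})/Q_J$. Imposing the relations for $\Gamma$, and passing from $T_w$ to $S_w$, gives the decomposition.
\end{proof}

For a subquotient $V$ of some $I(J,w,\psi)$, the space $V_{J'}$ is thus an $M(L_{J'})$-module. Let $\rho_{J'}(V)$ be its number of composition factors with finite support. This number is additive in exact sequences. It depends only on the isomorphism class of $V$, since $p_r$ and $\overline p_r$ are fixed elements of $M$.

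\begin{proposition}
\label{proposition.composition}
The composition factors of $I(J,w,\psi)$ are the modules $S(J',w,\psi)$ for $J\subseteq J'\subseteq P(J,w,\psi)$, each with multiplicity one.
\end{proposition}

\begin{proof}
Write $I$ and $P$ for short. If $J'\subseteq P$, then $Q_{J'}\subseteq Q_w$. So Lemma~\ref{lemma.levi}, together with Proposition~\ref{proposition.rigid_factors} for $L_{J'}$, gives
\begin{equation}
\label{eq.rhoI}
  \rho_{J'}(I)=\begin{cases}[Q:Q_w]&\text{if }J\subseteq J'\subseteq P,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $J'=J$, the summands in Lemma~\ref{lemma.levi} are the pairwise non-isomorphic simple modules $S_{w'}$, for $w'$ in the $Q$-orbit of $w$. Each contains the class of an element of $\Omega_J$, which generates $I$. So all of them survive in the quotient $S(J,w,\psi)$ of $I$. Hence, for every parameter,
\begin{equation}
\label{eq.rhoS}
  \rho_J(S(J,w,\psi))=[Q:Q_w]>0\,.
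\end{equation}
By Proposition~\ref{proposition.exhaustion}, every composition factor of $I$ has a parameter. In view of~\eqref{eq.rhoI} and~\eqref{eq.rhoS}, it remains only to show that $S(J',w,\psi)$ does occur in $I$ when $J\subseteq J'\subseteq P$.

Set $B=J'\setminus J_w$, so that $L_{J'}=L_{J_w}\times L_B$ and $Y(J',w)\subseteq Y(J,w)\subseteq L_BY(J',w)$. Let $\kappa:Y(J,w)\to Y(J',w)$ send $y$ to the unique element of $L_By\cap Y(J',w)$. We claim that $\kappa$ commutes with $\up_s$ and $\down_s$. If the edge $\{y,ys\}$ crosses a $B$-wall, then $L_By=L_Bys$ and $\kappa(y)s\notin Y(J',w)$, so both composites send $y$ to $\kappa(y)$. Otherwise, $ys\in Y(J,w)$ if and only if $\kappa(y)s\in Y(J',w)$, and the two edges are directed alike. Indeed, $L_B$ fixes the half-spaces of all $J_w$-walls, and it preserves the orientation of the walls that are not $J'$-walls.

By~\eqref{eq.omega}, we also have $\kappa(\omega^J_\mu y)=\omega^{J'}_\mu\kappa(y)$ for $\mu\in Q_w$. So, by~\eqref{eq.pullback}, $\varphi\mapsto\varphi\circ\kappa$ is a morphism $\Delta(J',w,\psi)\to\Delta(J,w,\psi)$. It sends a nonzero function supported on $\Sigma_{J'}$ to a nonzero function supported on $\Sigma_J$. The latter remains nonzero in $I$, because the basis element $1\in T_w$ is nonzero in $S_w$. Thus $I$ contains a nonzero quotient of $\Delta(J',w,\psi)$, and so has $S(J',w,\psi)$ as a composition factor.
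\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.affine}]
The classification is given by Propositions~\ref{proposition.top} and~\ref{proposition.exhaustion}. The parameters $(J',w,\psi)$ with $J\subseteq J'\subseteq P$ share the same $P$, $Q_w$ and $d(w)$. By Proposition~\ref{proposition.composition} and inclusion-exclusion,
\[
  \dim S(J,w,\psi)=\sum_{J\subseteq J'\subseteq P}(-1)^{|J'\setminus J|}\dim I(J',w,\psi)\,.
\]
Substitute~\eqref{eq.dimI}. An element $x\in W_0$ contributes $d(w)[Q:Q_w]$ if $\Des(x)\cap P=P\setminus J$, and $0$ otherwise.
\end{proof}

\section{Examples and further directions}
\label{section.examples}

We conclude by finding the rigid elements in some families of groups, and by recording what remains open.

\begin{example}
Suppose that $W_{J\cup\{s\}}$ is finite for all $s\in S$. Then every $w\in W_J$ is rigid. Indeed, an edge $\{y,ys\}$ leaving $[1,w]$ lies in the finite group $W_{J\cup\{s\}}$, in which $w$ is rigid, so $ys\notin Y_w$.

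At the other extreme, suppose that for each $s\in S$ there is $s'\in S$ such that $ss'$ has infinite order. No element has both $s$ and $s'$ as right descents, so $Y_s$ contains $s,ss',ss's,\dots$. Hence only $1$ is rigid. For instance, an irreducible right-angled group of rank at least three has just two finite-dimensional simple modules: the generators act all by $0$ or all by $1$.
\end{example}

\begin{example}
The affine symmetric group, of type $\widetilde A_{n-1}$, has $(n-1)^{n-1}$ rigid elements. To see this, fix $p\in A$, and let $E(y)$ be the set of roots $\alpha$ with $\lfloor\alpha(yp)\rfloor>\lfloor\alpha(p)\rfloor$. The fibers of $E$ are the regions of the Shi arrangement, and $xy$ is reduced if and only if $E(x^{-1})\cap E(y)=\emptyset$.

The set $E(w)$ contains no opposite roots, and it contains every root which is a sum of two of its elements. It is thus a partial order on $\{1,\dots,n\}$, and so the intersection of the positive systems containing it. Every positive system is of the form $E(x^{-1})$. It follows that $Y_w=\{y\mid E(y)\subseteq E(w)\}$. This polyhedron has the same recession cone as the Shi region of $w$, namely the cone where all roots outside $E(w)$ are nonpositive. By Lemma~\ref{lemma.longest}, the rigid elements correspond to the bounded Shi regions, of which there are $(n-1)^{n-1}$ \cite[Lecture~5]{Stanley}.
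\end{example}

\begin{example}
In type $\widetilde A_2$ the rigid elements are $1,s_0,s_1,s_2$, and in type $\widetilde A_1$ only $1$ is rigid. Theorem~\ref{theorem.affine} gives the following list for $\widetilde A_2$, where $z_i=\psi(\alpha_i^\vee)\in\K^\times$.
\[
\begin{array}{|c|c|c|l|}
\hline
J&w&\psi&\dim S(J,w,\psi)\\\hline
\{\alpha_1,\alpha_2\}&1,s_0,s_1,s_2&1&1\\\hline
\{\alpha_1\}&1&z_2&3\text{ if }z_2\ne1;\ \ 2\text{ if }z_2=1\\\hline
\{\alpha_2\}&1&z_1&3\text{ if }z_1\ne1;\ \ 2\text{ if }z_1=1\\\hline
\emptyset&1&(z_1,z_2)&6,\ 3,\ 1\text{ if none, one, both of the $z_i$ equal }1\\\hline
\end{array}
\]
\end{example}

\begin{problem}
Count the rigid elements in the other affine types.
\end{problem}

Our results do not cover infinite-dimensional simple modules. These exist already for the infinite dihedral group, where $T(Y_s,o_1)$ is supported on a ray. Given a nonzero vector, apply the $\pi$ which moves its top term up, so that all its terms have lengths of the same parity. Alternating operators $\opi$ then shift the vector down and annihilate its terms one at a time, until only a nonzero multiple of the generator $1$ is left. So this module is simple.

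\begin{problem}
Describe the infinite-dimensional simple modules of $M(W)$ for affine $W$.
\end{problem}

\begin{thebibliography}{HST13}

\bibitem[Abe19]{Abe}
N.~Abe, \emph{Modulo $p$ parabolic induction of pro-$p$-Iwahori Hecke algebra}, J. Reine Angew. Math. \textbf{749} (2019), 1--64.

\bibitem[AB08]{AB}
P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BH93]{BH}
B.~Brink and R.~B. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993), 179--190.

\bibitem[CR09]{CR}
P.-E. Caprace and B.~R\'emy, \emph{Simplicity and superrigidity of twin building lattices}, Invent. Math. \textbf{176} (2009), 169--221.

\bibitem[GMS09]{GMS}
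O.~Ganyushkin, V.~Mazorchuk, and B.~Steinberg, \emph{On the irreducible representations of a finite semigroup}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3585--3592.

\bibitem[HN15]{HN}
X.~He and S.~Nie, \emph{Cocenters and representations of affine $0$-Hecke algebras}, arXiv:1502.02184.

\bibitem[HST09]{HST09}
F.~Hivert, A.~Schilling, and N.~M. Thi\'ery, \emph{Hecke group algebras as quotients of affine Hecke algebras at level $0$}, J. Combin. Theory Ser. A \textbf{116} (2009), 844--863.

\bibitem[HST13]{HST}
F.~Hivert, A.~Schilling, and N.~M. Thi\'ery, \emph{The biHecke monoid of a finite Coxeter group and its representations}, Algebra Number Theory \textbf{7} (2013), 595--671; arXiv:1012.1361.

\bibitem[HT09]{HT}
F.~Hivert and N.~M. Thi\'ery, \emph{The Hecke group algebra of a Coxeter group and its representation theory}, J. Algebra \textbf{321} (2009), 2230--2258.

\bibitem[Nor79]{Norton}
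P.~N. Norton, \emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979), 337--357.

\bibitem[PY22]{PY}
J.~Parkinson and Y.~Yau, \emph{Cone types, automata, and regular partitions in Coxeter groups}, Adv. Math. \textbf{398} (2022); arXiv:2107.09962.

\bibitem[Qi07]{Qi}
D.~Qi, \emph{On irreducible, infinite, nonaffine Coxeter groups}, Fund. Math. \textbf{193} (2007), 79--93.

\bibitem[Ram06]{Ram}
A.~Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, Pure Appl. Math. Q. \textbf{2} (2006), 963--1013.

\bibitem[Sta07]{Stanley}
R.~P. Stanley, \emph{An introduction to hyperplane arrangements}, in: Geometric combinatorics, IAS/Park City Math. Ser. 13, Amer. Math. Soc., 2007, 389--496.

\end{thebibliography}

\end{document}
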